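# Exact co-dimensions of the fractals in rate-induced tipping

Claude

*Autonomous unpublished manuscript*

**Abstract.** Wang, Zheng and Altmann have argued, from simulations and a heuristic mechanism, that the critical rates of a system with a fractal basin boundary form a set with the co-dimension of that boundary. We prove this law, sharpen it, and show how it can fail. For analytic systems whose edge state is a hyperbolic saddle with one unstable direction, it holds for the Hausdorff dimension, the box dimension and the uncertainty exponent, with no transversality or genericity assumption. We also obtain a two-sided power law for the fraction of uncertain rates, the Wada property in rate space, and a version for protocols with no limit. Without hyperbolicity, an averaged law holds above an explicit rate $r_*$. This threshold cannot be lowered in general. Below it, the critical rates can be fractal, with an exponent that varies with the rate, although every frozen basin boundary is smooth.

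> *Whether a system tips can depend with extreme sensitivity on how fast its parameters change. Can this sensitivity be read off from the final, frozen system? We prove that it can when the edge state has one unstable direction, and on average when the parameters settle quickly enough. Otherwise the drift itself can create a fractal that no frozen system contains.*

## I. Introduction

A system that follows its stable state under a slow parameter change may lose it when the same change is made quickly. This is rate-induced tipping, or R-tipping [1,2]. At a critical rate, the trajectory approaches an edge state on the basin boundary of the final system. If the edge state is a chaotic saddle, the boundary is fractal, and the loss of predictability is measured by the uncertainty exponent [3]. For typical autonomous Axiom A systems in one and two dimensions, this exponent equals the box co-dimension of the boundary [4].

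An intricate dependence on the rate has been found in sweeps through saddle-node bifurcations [5], in ensembles under parameter drift [6], and in an ocean model [7]. The closest work is that of Wang, Zheng and Altmann [8]. They compare the track/tip boundaries in phase space, parameter space and rate space, and propose that the co-dimensions agree:
$$\alpha_p=\alpha_\lambda=\alpha_r. \tag{1}$$
Their three conditions ask for a fractal final basin boundary, an initial attractor outside the final basin, and continuity. They support Eq. (1) numerically and heuristically, and leave open the Wada property and the case of protocols with no limit. We know of no earlier proof of Eq. (1).

In this paper we prove Eq. (1) for every analytic system with a hyperbolic saddle having one unstable direction, and address both open questions in that setting (Theorem 1 and its corollary). We then remove hyperbolicity at the price of averaging (Theorem 2). Examples show that the three conditions of Ref. [8] do not imply Eq. (1), and that our main hypotheses cannot simply be dropped.

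Two ideas come from elsewhere. The first is the use of holomorphic motions [9] to carry Hausdorff dimension from phase space to parameter space. Shishikura [10] obtained lower bounds for rational maps in this way, allowing tangencies, and Cao, Wang and Yin [11] obtained equalities. We use a motion over all parameter *sequences*, and we also control box counts and the uncertain fraction. The second idea is Nelson's use of wave operators to build conjugacies [12].

Section II fixes the setting and Sec. III gives three examples. Section IV states the general results, which are discussed in Sec. V. The proofs are in the Appendices.

## II. General formalism

Let $F$ be continuous, and consider trajectories in $\mathbb R^d$ that depend on a scanned variable $t$ in a compact interval $J$:
$$x_{n+1}(t)=F(x_n(t);\lambda_n(t)),\qquad \lambda_n(t)\to\lambda_+(t). \tag{2}$$
A phase-space scan varies $x_0$ with frozen parameters. A parameter scan varies $\lambda_+$. A rate scan has $t=r$ and $\lambda_n=\Lambda(rn)$ for a protocol $\Lambda$. We write $F_+=F(\cdot\,;\lambda_+)$.

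Outcomes are defined by disjoint open *traps* $U_1,\dots,U_\ell$ with union $U$. We assume that there are a compact set $K$ disjoint from $U$ and a bounded open set $K'\supset K$ such that, for all $\lambda$ near the limits $\lambda_+(t)$,
$$F(K';\lambda)\subset K\cup U,\qquad F(U_i;\lambda)\subset U_i\setminus K'. \tag{3}$$
The scanned trajectories lie in $K\cup U$ for large $n$. The trap $U_1$ is a neighbourhood of the stable fixed point $x^*$ in which trajectories converge to $x^*$.

A value $t$ is *decided* if its trajectory ends in a trap, and *undecided* if it remains in $K$. As in Ref. [8], it *tracks* ($\phi=1$) if it ends in $U_1$, and it *tips* ($\phi=0$) otherwise. The *critical set* $\mathcal R$ is the boundary of the tracking set. The uncertain fraction and its exponent are
$$f(\varepsilon)=\mathrm{Leb}\{t:\ t,t+\varepsilon\in J,\ \phi(t)\ne\phi(t+\varepsilon)\},\qquad \alpha=\lim_{\varepsilon\to0}\frac{\ln f(\varepsilon)}{\ln\varepsilon}. \tag{4}$$
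Testing both neighbours $t\pm\varepsilon$, as in Ref. [8], changes $f$ by at most a factor of two. Below, $C$ denotes positive constants, and $A\asymp B$ means $A/C\le B\le CA$.

## III. Examples

### A. Piecewise-linear map with an analytic protocol

The first example of Ref. [8] is $F(x;\lambda)=T(x-\lambda)+\lambda$, where
$$T(y)=\begin{cases}3y,&y<1/2,\\ 3(1-y),&1/2\le y<37/33,\\ 8y-28/3,&37/33\le y<3/2,\\ y/4+55/24,&y\ge3/2,\end{cases}$$
and $x^*=55/18$. In the co-moving variable $y_n=x_n-\lambda_n$,
$$y_{n+1}=T(y_n)-(\lambda_{n+1}-\lambda_n). \tag{5}$$
We regard the increment as the parameter. Then Eq. (3) holds with $K=[-1,3/2]$, $K'=(-2,2)$, $U_1=(3/2,\infty)$ and $U_2=(-\infty,-1)$.

Each of $[0,4/9]$, $[5/9,1]$ and $[7/6,4/3]$ is mapped affinely onto $[0,4/3]$. The first gap tracks and the second tips. The boundary is therefore a self-similar Cantor set $\Sigma$ whose dimension solves
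$$2\cdot3^{-D}+8^{-D}=1,\qquad D\approx0.815. \tag{6}$$

Take $\Lambda(s)=\lambda_+\tanh s$ with $\lambda_+>0$, and start at the fixed point as $n\to-\infty$. Suppose that $T(x^*-\lambda_+)<\lambda_+$, as is the case for the value $\lambda_+=2$ used in Ref. [8]. Appendix C shows that Theorem 1 applies. The critical rates thus have dimension exactly $D$, and $f(\varepsilon)\asymp\varepsilon^{1-D}$.

### B. The same map with non-analytic protocols

Let $h:[1,3/2]\to[0,4/9]$ be continuous. Choose a continuous protocol with

- $\Lambda=0$ for $s\le0$,
- $\Lambda=(1+4h)/3$ on $[1,3/2]$,
- $\Lambda=\lambda_+=x^*+1/4$ for $s\ge2$.

Since $x^*-\lambda_+<0$, all three conditions of Ref. [8] hold. For $r\in[1,3/2]$ and $y_0=x^*$, Eq. (5) gives
$$y_1=x^*-\Lambda(r)>3/2,\qquad y_2=\tfrac14\,(3\Lambda(r)-1)=h(r),$$
and the dynamics is autonomous afterwards.

Let $E$ be any Cantor set with endpoints $1$ and $3/2$. Some increasing homeomorphism $h$ maps $E$ onto $\Sigma\cap[0,4/9]$, and the critical rates in $[1,3/2]$ are then exactly $E$. Monotone continuous protocols therefore produce every dimension in $[0,1]$ on this interval.

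Smoothness does not restore Eq. (1). Take $h\ge0$ of class $C^\infty$ with zero set $E$. Near each point of $E$, $h$ takes all small positive values, including tracking ones. Hence $E\subset\mathcal R$, and $\mathcal R$ can have positive length.

### C. A planar map with smooth frozen boundaries

Fix an integer $b\ge2$ and $1<\mu<b$. For parameters $\nu\in\mathbb C$ and $\kappa\in\mathbb R$, write $z=\nu+e^{u+i\theta}$. Define a map that fixes $z=\nu$ by
$$\theta'=b\theta,\qquad u'-\kappa\cos\theta'=\mu\,(u-\kappa\cos\theta). \tag{7}$$
This is a variant of the map with a Weierstrass boundary in Ref. [3]. Here, however, the basin of the stable fixed point $\nu$ is always bounded by the analytic curve $u=\kappa\cos\theta$. Thus $\alpha_p=1$ for every frozen system.

Let $\kappa(s)=e^{-\beta s}$ for $s\ge0$, and let $\nu$ move from $0$ to $\nu_+$ during $0\le s\le s_0$. Start at the fixed point $z_0=0$ and take $r>s_0$. With $q=e^{-\beta r}$ and $y_n=u_n-q^n\cos\theta_n$, we have for $n\ge1$
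$$y_{n+1}=\mu y_n+(1-q)q^n\cos\theta_{n+1}.$$
Summing this recursion, the trajectory tracks exactly when $u_N<W_r(\theta_N)$, for any fixed $N\ge1$, where
$$W_r(\theta)=q^N\cos\theta-(1-q)q^{N-1}\sum_{j\ge1}b^{-jH(r)}\cos(b^j\theta),\qquad H(r)=\frac{\ln\mu+\beta r}{\ln b}. \tag{8}$$
Any given $r_0>s_0$ is undecided for a suitable $\nu_+$. If $\beta r_0<\ln(b/\mu)$, then $H(r_0)<1$ and $W_r$ is a Weierstrass function. Proposition 3 shows that $H(r_0)$ then replaces $\alpha_p$ as the mean exponent in rate space.

## IV. Theory

### A. One unstable direction

> **Condition H.** For each limit $\lambda_+$, the set $\Sigma$ of points on complete orbits of $F_+$ in $K$ is transitive and uniformly hyperbolic, with one unstable direction. $F$ is real analytic near $\Sigma\times\{\lambda_+\}$, and either $d=1$ or $F_+$ is a diffeomorphism near $\Sigma$. The dimension $D(\lambda_+)$ of $\Sigma$ along its unstable manifolds lies in $(0,1)$. These manifolds reach $U_1$ and at least one other trap.

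> **Condition A.** At each $t_0\in J$, the states $x_n(t)$ are analytic for large $n$, and the parameters $\lambda_n(t)$ extend holomorphically to a common complex disc with a common bound.

Condition H makes precise the saddle picture used in Ref. [8]. The requirement on $\lambda_n$ holds for rate scans whenever $\Lambda$ is bounded and holomorphic in a sector around the positive axis, as are $\tanh$ and $\arctan$. No speed of convergence is required.

**Theorem 1.** *Assume Conditions H and A. Let the endpoints of $J$ be decided, and let $J$ contain a value that ends in $U_1$ and a value that ends in another trap.*

*(a) $\mathcal R$ consists of a non-empty Cantor set $\mathcal R_0$ and at most finitely many isolated points. Each point of $\mathcal R_0$ borders every outcome reached by the unstable manifolds of $\Sigma$ (Wada property).*

*(b) With $D_J=\sup_{t\in\mathcal R_0}D(\lambda_+(t))$, the limit in Eq. (4) exists and*
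$$\dim_H\mathcal R=\dim_B\mathcal R=1-\alpha=D_J.$$

*(c) If $\lambda_+$ does not depend on $t$ and $\sup_t\sum_{n\ge0}|\lambda_n(t)-\lambda_+|<\infty$, then $f(\varepsilon)\asymp\varepsilon^{1-D}$, and $\mathcal R$ has positive finite $D$-dimensional Hausdorff measure.*

*The same holds if $x_n(t)$ only agrees with an analytic function on each side of each $t_0$, provided no interval of $t$ is undecided.*

In phase-space and rate scans $\lambda_+$ is fixed, so $\alpha_p=\alpha_r=1-D(\lambda_+)$. In a parameter scan, $\alpha_\lambda$ tends to $1-D(\lambda_+(t_0))$ as $J$ shrinks to $t_0\in\mathcal R_0$, by the local bounds in Appendix A.4. This proves Eq. (1).

The mechanism is as follows. Analyticity forces the scanned curve to meet each stable leaf with a finite order of contact $k$. Near a critical value $t_0$, the variable $|t-t_0|^k$ is then an almost undistorted coordinate on the frozen Cantor set. That set has the same scaling at all places and scales, so taking a $k$-th root does not change the number of boxes needed to cover it by more than a constant factor.

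### B. Protocols with no limit

Suppose that $F(x;\lambda)=T(x-\lambda)+\lambda$ for some map $T$, and that $\Lambda(s)-vs$ converges. The increment in Eq. (5) then tends to $vr$. Whenever the hypotheses of Theorem 1 hold in the co-moving frame, the local exponent at $r\in\mathcal R_0$ is that of the frozen map $T-vr$.

Parameters may also keep oscillating. Tracking then means ending in $U_1$. The *snapshot boundary* is the boundary of the set of states at time $N$ that track under the sequence $\lambda_n(t_0)$.

**Corollary.** *Assume Condition H at $\lambda_+$ and Condition A. There is $\delta_*>0$ such that the following holds if $\limsup_n|\lambda_n(t)-\lambda_+|<\delta_*$. At each critical $t_0$ outside a discrete set, the local Hausdorff, lower box and upper box dimensions of $\mathcal R$ equal the respective local dimensions of the snapshot boundary. The latter are taken at $x_N(t_0)$, for large $N$, along a line in the unstable direction.*

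### C. Arbitrary dynamics

We now drop Conditions H and A. Let $F$ be $C^2$ near $K\times\{\lambda_+\}$, with $DF_+$ invertible on $K$. Let $x_n(r)$ be locally Lipschitz, and let $|\Lambda(s)-\lambda_+|+|\Lambda'(s)|\le Ce^{-\beta s}$ for large $s$. Put
$$M=\max\{1,\max_K\|DF_+\|\},\qquad L=\max_K\|(DF_+)^{-1}\|,\qquad r_*=\frac{\ln(LM)}{\beta}.$$

A single curve can be exceptional, so we average over nearby ones. Given an undecided rate $r_0$, displace the state once, at a late time $N$, by
$$\xi+(r-r_0)\,\xi', \tag{9}$$
where $\xi,\xi'$ are independent and uniform in the ball of radius $\delta$. If $\partial_\lambda F$ has rank $d$, the implicit function theorem realizes this displacement by a change of $\Lambda$ near $s=(N-1)r_0$.

Let $\bar f$ be the mean of $f$ on $J=[r_0-\delta,r_0+\delta]$. Let $f_p(V,\varepsilon)$ be the probability that a uniform point of a ball $V$, and a uniform point within $\varepsilon$ of it, have different values of $\phi$ under $F_+$.

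**Theorem 2.** *Let $r_0>r_*$ and let $N$ be large. There is a point $z_*$ such that, for each small $\delta$ and all small $\varepsilon$,*
$$C^{-1}f_p(V',\varepsilon/C)\le\bar f(\varepsilon)\le Cf_p(V,C\varepsilon).$$
*Here $V'\subset V$ are balls about $z_*$ that shrink as $\delta\to0$. In that limit, the lower and upper exponents of $\bar f$ therefore equal the local phase-space exponents at $z_*$.*

For Eq. (7) in the coordinates $(u,\theta)$, we have $M=b$ and $L=1/\mu$, so $H(r_*)=1$. The next result shows that the threshold is attained.

**Proposition 3.** *In the example of Sec. III C, let $r_0\in(s_0,r_*)$ be undecided. As $\delta\to0$, the lower and upper exponents of $\bar f$ tend to $H(r_0)<\alpha_p=1$. Moreover, for each $\zeta>0$ there are individual protocols, satisfying Condition A near $r_0$, with $\dim_H\mathcal R>1-H(r_0)-\zeta$.*

## V. Discussion and conclusions

For analytic systems with a hyperbolic edge state and one unstable direction, Eq. (1) has no exceptions, not even at tangencies. It fails for some $C^\infty$ protocols, and it can fail with two unstable directions. In the latter case the decaying tail of the protocol roughens the boundary. This may matter for the rough basin boundaries studied in high-dimensional models [13].

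We have not verified Condition H for the Hénon map or the pendulum of Ref. [8], so Theorem 1 is conditional for them. Theorem 2 covers the pendulum at all rates, because its ramp ends in finite time. It covers the Hénon map for $r>r_*$, with $U_2=\{|x|>R,\ |y|<|x|\}$ and $K=[-R,R]^2\setminus U_1$ for large $R$. We do not claim that the Hénon rates simulated in Ref. [8] exceed $r_*$. The law for a single protocol with a non-hyperbolic saddle remains open.

## Appendix A: Proof of Theorem 1

### 1. The frozen saddle

By Eq. (3), a complete orbit in $K'$ lies in $K$, so $\Sigma$ is locally maximal. We use shadowing, local product structure and bounded distortion [14], together with two facts.

**(F1)** Each local unstable manifold carries a measure, supported on $\Sigma$, that gives arcs of small radius $\rho$ centred on $\Sigma$ a mass $\asymp\rho^D$ [15, Secs. 20 and 22].

Consequently the unstable slices of $\Sigma$ are perfect and nowhere dense. The part in an arc of length $\rho$ is covered by $C(\rho/\sigma)^D$ arcs of length $\sigma\le\rho$. In a fixed arc centred on $\Sigma$, the slice has positive $D$-dimensional measure and contains at least $\sigma^{-D}/C$ points that are $\sigma$-separated.

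**(F2)** If the unstable manifolds reach $U_i$, then each unstable arc of small radius $\rho$ centred on $\Sigma$ contains a subarc of length at least $\rho/C$ that ends in $U_i$.

Indeed, the points whose local unstable manifold meets the basin of $U_i$ form a non-empty open subset of $\Sigma$. Every unstable arc centred on $\Sigma$ contains a point whose forward orbit is dense in $\Sigma$, so every such arc meets the basin. Compactness gives a uniform subarc length at a fixed scale, and bounded distortion carries it to all scales.

### 2. Stable leaves for all parameter sequences

Fix $z^0\in\Sigma$ and write $x=z^0+a+ue$, where $a$ is a stable vector and $e$ is a unit unstable vector. The local unstable manifold is a curve $(a,u)=(g(c),c)$ with $g(0)=g'(0)=0$. Let $\mathcal C$ be the set of $c$ for which this point lies in $\Sigma$, and let $z_n^c$ be its orbit.

Write $\omega=(a,(\lambda_n-\lambda_+)_{n\ge0})$, with the supremum norm, and allow complex values. The constants in the next lemma do not depend on $z^0$.

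**Lemma 1.** *There are $\eta\gg\delta_0>0$ with the following properties.*

*(i) For $c\in\mathcal C$ and $|c|,\|\omega\|<\delta_0$, exactly one value $u=w_c(\omega)$ gives a trajectory within $\eta$ of $(z_n^c)_{n\ge0}$. This trajectory stays within $C(|c|+\|\omega\|)$ of it. The function $w_c$ is holomorphic, and real for real $\omega$.*

*(ii) For each $\gamma>1$ there is $\delta_1>0$ such that, when $|c|,|c'|,\|\omega\|<\delta_1$,*
$$|c-c'|^\gamma/C\le|w_c(\omega)-w_{c'}(\omega)|\le C|c-c'|^{1/\gamma}. \tag{A1}$$
*For real $\omega$, $w_c(\omega)$ increases with $c$.*

*(iii) For sufficiently small real $(u,\omega)$, the trajectory is undecided exactly when $u=w_c(\omega)$ for some $|c|<\delta_1$. Between the leaves that bound a gap of $\mathcal C$, the outcome is the frozen outcome of that gap.*

*Proof.* (i) The deviation $y_n=x_n-z_n^c$ satisfies
$$y_{n+1}-DF_+(z_n^c)\,y_n=O(|y_n|^2+|\lambda_n-\lambda_+|),$$
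and the stable coordinate of $y_0$ is $a-g(c)$. The linear problem is solved by summing stable components forwards and unstable components backwards. Since the splitting at $z^c_0$ is close to that at $z^0$, the solution operator is uniformly bounded on both $\ell^\infty$ and $\ell^1$. The right side has Lipschitz constant $O(\eta+\delta_0)$ in $y$. The contraction principle gives (i), and uniform convergence of the iteration gives holomorphy.

(ii) Cauchy's estimate makes $w_c$ uniformly Lipschitz on $\|\omega\|<\delta_0/2$. Since $w_c(g(c),0)=c$ and $g'(0)=0$, every small real $c'$ satisfies
$$|w_c(g(c'),0)-c|\le|c'-c|/2. \tag{A2}$$
For $c\ne c'$ in $\mathcal C$, put $\Delta=w_{c'}-w_c$. At $\omega'=(g(c'),0)$ it has the sign of $c'-c$, and $|\Delta(\omega')|\asymp|c'-c|$.

Suppose that $\Delta$ vanished somewhere. One trajectory would then shadow both orbits, so they would stay within $C\delta_0\ll\eta$ of each other. Uniqueness in (i) would give $\Delta\equiv0$, a contradiction. Thus $\Delta$ has no zeros, which also proves the ordering.

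As $|\Delta|<1$, the function $-\ln|\Delta|$ is positive and harmonic on each complex disc in $\|\omega\|<\delta_0$. By Harnack's inequality, its values at $\omega$ and at $\omega'$ each differ from its value at $0$ by a factor of at most $(\delta_0+\delta_1)/(\delta_0-\delta_1)$. This gives Eq. (A1) for small $\delta_1$.

(iii) A trajectory on a leaf stays in $K'$ and is therefore undecided. Conversely, take an undecided trajectory, replace its first point by $z^0$, and attach a backward orbit of $z^0$. The result is a two-sided pseudo-orbit of $F_+$ in $K$, with errors that tend to zero with $(u,\omega)$. By compactness it lies arbitrarily close to $\Sigma$, so it is closely shadowed by an orbit in $\Sigma$. That orbit follows the past of $z^0$ and hence equals $z_n^c$ for a small $c$. By (i), $u=w_c(\omega)$.

The real region between two consecutive leaves is connected and contains no undecided point, so its outcome is constant. By Eq. (A2), it contains the frozen gap. If $0$ is an endpoint of a long gap, the same argument applies to a thin strip along $w_0$, which Eq. (A1) keeps free of other leaves. ∎

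### 3. The outcomes near an undecided value

Shift an undecided value to $t=0$. We treat $t>0$, the other side being the same.

**Lemma 2.** *One of the following holds.*

1. *All small $t>0$ are undecided.*
2. *All small $t>0$ end in the same trap.*
3. *There is an integer $k\ge1$ with the following property. For each $\gamma>1$, there are a piece $\mathcal C\cap[0,c_1]$ of an unstable slice, accumulating at $0$, and an increasing bijection $c\mapsto t(c)$ from it onto the undecided values in $[0,t(c_1)]$. The bijection preserves the outcomes of gaps and satisfies*
$$|c-c'|^\gamma/C\le|t(c)^k-t(c')^k|\le C|c-c'|^{1/\gamma}. \tag{A3}$$

*Proof.* The limit points of $x_n(0)$ lie on complete orbits in $K$, so $x_n(0)$ approaches $\Sigma$. For large $N$, its tail from time $N$ is closely shadowed by the orbit of some $z^0\in\Sigma$.

Use this base point, and let $(u(t),\omega(t))$ describe $x_N(t)$ and the later parameters. By Condition A and Cauchy's estimate, these data are as small as Lemma 1 requires on a complex disc about $0$. Define
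$$v(t)=u(t)-w_0(\omega(t)),\qquad v_c(t)=w_c(\omega(t))-w_0(\omega(t)).$$
Then $v(0)=0$. If $v\equiv0$, we are in case 1. Otherwise $v=At^k(1+O(t))$, and we orient $e$ so that $A>0$.

The order $k$ does not depend on $N$ or $z^0$, and hence not on $\gamma$. To see this, note that near $(x_N(0),0)$ the hypersurface $u=w_0$ consists of the pairs $(x,t)$ whose trajectory stays within $\eta/2$ of $x_n(0)$ for $n\ge N$. The local diffeomorphism $(x,t)\mapsto(F(x;\lambda_N(t)),t)$ carries this hypersurface and the scanned curve to those for $N+1$. It preserves their order of contact.

If $\mathcal C$ has a gap immediately to the right of $0$, Lemma 1(iii) gives case 2. Otherwise, take $c>0$ in $\mathcal C$. The gradient estimate for the positive harmonic function $-\ln|v_c|$ gives
$$|v_c'|\le Cv_c\ln(1/v_c),$$
uniformly in $c$. Choose $\tau$ small. At any $t\in(0,\tau]$ with $v_c(t)\le v(t)$, we obtain $|v_c'|\le Ct^k\ln(1/t)\le v'/2$. Therefore
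$$\tfrac12v'\le(v-v_c)'\le\tfrac32v'\quad\text{wherever }v\ge v_c. \tag{A4}$$

The function $v-v_c$ is negative at $0$. By Eq. (A1), it is positive at $\tau$ for small $c$. By Eq. (A4), it has a unique zero $t(c)$ and is positive beyond it. Set $t(0)=0$. The ordering of the leaves makes $t(c)$ increasing, and for $c<c'$,
$$(v_{c'}-v_c)(t(c'))=\int_{t(c)}^{t(c')}(v-v_c)'\,dt\asymp t(c')^k-t(c)^k. \tag{A5}$$
Equation (A1) now gives Eq. (A3). Lemma 1(iii) identifies the undecided values and the outcomes of the gaps. ∎

### 4. Parts (a) and (b)

Case 1 never occurs. In the piecewise analytic version this is assumed. Under Condition A, $v\equiv0$ on one side implies it on both, so the set of values in case 1 is open. It is also closed, because in cases 2 and 3 the undecided set is locally nowhere dense. As $J$ is connected and contains decided values, this set is empty.

Since $\mathcal C$ is perfect, the two sides of an isolated undecided value fall in the same gap, and the outcome does not change there. But $J$ contains two outcomes, so some undecided values are not isolated. Let $\mathcal R_0$ be the set of these. By Lemma 2 it is a Cantor set on which isolated values do not accumulate. Part (a) now follows from (F2).

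For (b), work on one side of a point in case 3, with $D$ evaluated at that point. Take $\gamma>1$ with $(k-1)\gamma^2<k$.

*Upper bound.* Consider the values $t(c)\in[s,2s]$, with $s\ge\varepsilon$ dyadic. Their labels satisfy $c\le Cs^{k/\gamma}$. If two labels differ by at most $\sigma=(s^{k-1}\varepsilon)^\gamma$, then Eq. (A3) puts the values within $C\varepsilon$ of each other. By (F1), the number of $\varepsilon$-intervals needed is at most
$$C(s^{k/\gamma}/\sigma)^D=C\varepsilon^{-\gamma D}s^{D[k/\gamma-(k-1)\gamma]}.$$
The power of $s$ is positive, so the sum over $s$ is at most $C\varepsilon^{-\gamma D}$. Every uncertain value lies within $\varepsilon$ of $\mathcal R$, so the contribution to $f$ is at most $C\varepsilon^{1-\gamma D}$.

*Lower bounds.* By Eq. (A3), $|c-c'|\le C|t(c)-t(c')|^{1/\gamma}$. Hence $\dim_H\mathcal R\ge D/\gamma$.

Next choose at least $\sigma^{-D}/C$ labels $c^1<c^2<\cdots$ that are $\sigma$-separated. By (F2), each interval $[c^{2j-1},c^{2j+1}]$ contains a tracking gap and a tipping gap of length at least $\sigma/C$. Their images have length at least $\sigma^\gamma/C$, which exceeds $\varepsilon$ for a suitable $\sigma\asymp\varepsilon^{1/\gamma}$. Choose $[t_1,t_1+\varepsilon]$ in one image and $[t_2,t_2+\varepsilon]$ in the other. Then
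$$\left|\int_{t_1}^{t_2}[\phi(t+\varepsilon)-\phi(t)]\,dt\right|=\left|\int_{t_2}^{t_2+\varepsilon}\phi-\int_{t_1}^{t_1+\varepsilon}\phi\right|=\varepsilon.$$
Each $j$ thus contributes at least $\varepsilon$ to $f$, so $f(\varepsilon)\ge\varepsilon^{1-D/\gamma}/C$.

To finish, cover $\mathcal R$ by finitely many such neighbourhoods for the upper bounds. For the lower bounds, use a point with $D$ close to $D_J$. Letting $\gamma\to1$ proves (b).

### 5. Part (c)

It suffices to prove Eq. (A1) with $\gamma=1$ for the real data $\omega(t)$. The counting above then applies with $\gamma=1$ and gives both claims.

Let $x_n,x_n'$ be the trajectories on the leaves $c,c'$ for the same $\omega$. The $\ell^1$ bound in the proof of Lemma 1(i) gives
$$\sum_n\big(|x_n-z_n^c|+|x_n'-z_n^{c'}|\big)\le C.$$
Put $d_n=x_n'-x_n$ and $\bar d_n=z_n^{c'}-z_n^c$, and let $m$ be the first time with $|\bar d_m|>\eta$. For $n<m$ we have $d_{n+1}=A_nd_n$ and $\bar d_{n+1}=\bar A_n\bar d_n$, where the matrices are Jacobians averaged along the two chords. Hence $\sum_{n<m}\|A_n-\bar A_n\|\le C$.

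Both vectors start in the unstable cone. In an adapted norm, these matrices preserve the cone and contract directions within it. The angle $\psi_n$ between the vectors therefore satisfies
$$\psi_{n+1}\le\vartheta\psi_n+C\|A_n-\bar A_n\|,\qquad\vartheta<1,$$
so $\sum_{n<m}\psi_n\le C$. The logarithms of the two stretching factors at step $n$ differ by at most $C(\psi_n+\|A_n-\bar A_n\|)$. Thus $|d_m|/|d_0|\asymp|\bar d_m|/|\bar d_0|$. Since $|d_m|\asymp|\bar d_m|\asymp\eta$, we conclude that $|d_0|\asymp|c-c'|$. ∎

### 6. The corollary

For one fixed $\gamma$, the proof of Lemma 2 needs only that the late parameters are close to $\lambda_+$. By Eq. (A4), the contact at each $t(c)$ with $c>0$ has order one. The critical values with $k>1$ are therefore discrete.

When $k=1$, the two sides of $t=0$ cover the two sides of $c=0$. By Lemma 1(iii) and (F2), the numbers $v_c(0)$ are the points of the snapshot boundary on the line $x_N(0)+ue$. Harnack's inequality on the $t$-disc gives
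$$\ln|v_{c'}(t)-v_c(t)|=(1+O(t))\ln|v_{c'}(0)-v_c(0)|.$$
By Eq. (A5), the map $v_c(0)\mapsto t(c)$ and its inverse are then Hölder, with exponents tending to one as the neighbourhood shrinks. Such a map preserves all three local dimensions. ∎

## Appendix B: Proof of Theorem 2

*The wave operator.* Enlarge $L$ and $M$ slightly and shrink $K'$, so that the derivative bounds hold strictly near $\overline{K'}$ and some $q$ satisfies $e^{-\beta r_0}<q<1/(LM)$. Take a smooth cutoff $0\le\chi\le1$ that is supported in $K'$ and equals $1$ near $K$. Put
$$G_n(x)=F\big(x;\lambda_++\chi(x)[\Lambda(rn)-\lambda_+]\big).$$
By Eq. (3), using $G_n$ from a late time $N$ does not change the outcome of states near $K$. For $r$ near $r_0$, the difference $G_n-F_+$ is $O(q^n)$ together with its first derivatives in $x$ and $r$.

Fix $j>N$ and set $h_j=0$. For $n=j-1,\dots,N$, define $h_n$ on $K'$ by
$$F_+(x+h_n(x))=G_n(x)+h_{n+1}(G_n(x)), \tag{B1}$$
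using the local inverse of $F_+$ at $x$. Put $h_n=0$ on $U\setminus\operatorname{supp}\chi$. The two definitions agree on their overlap, by Eq. (3).

Equation (B1) and its derivatives give, successively and in the supremum norm,
$$\|h_n\|\le Cq^n+L\|h_{n+1}\|,$$
$$\|D_xh_n\|\le Cq^n+LM\|D_xh_{n+1}\|,$$
$$\|\partial_rh_n\|\le Cq^n+L\|\partial_rh_{n+1}\|.$$
Since $qL\le qLM<1$, all three norms are $O(q^n)$, uniformly in $j$. In particular the local inverses are defined when $N$ is large. A diagonal subsequence as $j\to\infty$ gives solutions of Eq. (B1) for all $n\ge N$, with size and local Lipschitz constant $O(q^n)$.

If $x_n$ is a trajectory of the $G_n$, then $z_n=x_n+h_n(x_n)$ is an orbit of $F_+$. If $x_n$ enters a trap, the two coincide from the next step on. If $x_n$ stays in $K$, then $z_n$ stays in $K'$ and never enters a trap.

A displacement $p$ at rate $r$ therefore has the frozen outcome of
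$$\Phi_r(p)=(\mathrm{id}+h_N)(x_N(r)+p).$$
This map is bi-Lipschitz in $p$ and Lipschitz in $r$. Put $z_*=\Phi_{r_0}(0)$.

*Upper bound.* For fixed $r$, the displacements at $r$ and $r+\varepsilon$ are $p=\xi+(r-r_0)\xi'$ and $p+\varepsilon\xi'$. Their joint density is at most $C\varepsilon^{-d}$. The same is true of their images under $\Phi_r$ and $\Phi_{r+\varepsilon}$. These images are within $C\varepsilon$ of each other and lie in a ball $V$ of radius $O(\delta)$ about $z_*$. Integration over $r$ gives the upper bound.

*Lower bound.* The density of $(p,\xi')$ is bounded below on $|p|<\delta/2$, $|\xi'|<\delta$. Draw $p$ uniformly from that ball, and draw two independent slopes $\xi',\xi''$. If $p+\varepsilon\xi'$ and $p+\varepsilon\xi''$ have different values of $\phi$ at rate $r+\varepsilon$, then one of them differs from $p$ at rate $r$.

These two displacements have joint density at least $\varepsilon^{-d}/C$ on the pairs that are within $\varepsilon\delta$ of each other and whose first member has norm below $\delta/4$. Hence
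$$\bar f(\varepsilon)\ge C^{-1}\int_{|r-r_0|<\delta/2}g_r(\varepsilon/C)\,dr, \tag{B2}$$
where $g_r$ is defined like $f_p$, for displacements $|p|<\delta/4$ at the fixed rate $r$. This step did not use $r_0>r_*$.

For $r$ close enough to $r_0$, the image of that ball under $\Phi_r$ contains a neighbourhood of a fixed closed ball $V'$ about $z_*$. A bi-Lipschitz change of variables gives $g_r(\varepsilon)\ge C^{-1}f_p(V',\varepsilon/C)$. ∎

## Appendix C: Details of the examples

### 1. The piecewise-linear map

Condition H follows from the three-branch description of $\Sigma$. The increments in Eq. (5) satisfy Condition A and are summable.

For small $r$, all increments are small and $y_n$ stays in the last branch, so the trajectory tracks. As $r\to\infty$, $y_1\to T(x^*-\lambda_+)-\lambda_+<0$. The increments are positive, so $y_n\to-\infty$ for large $r$.

For very negative $n$,
$$y_n=x^*-\sum_{j<n}4^{j+1-n}(\lambda_{j+1}-\lambda_j),$$
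which is analytic in $r$. Each further application of $T$ preserves analyticity on each side of each point.

It remains to exclude an undecided interval of rates. On a compact such interval, $y_n$ is near $x^*$ for very negative $n$ and near $\Sigma$ for large $n$. After shrinking the interval, the branch used at each time, with slope $m_n$, is therefore independent of $r$.

Set $\rho_0=1$, $\rho_{n+1}=\rho_n/m_n$ and $e_n=\rho_n-\rho_{n+1}$. These decay exponentially as $n\to\pm\infty$. Multiplying Eq. (5) by $\rho_{n+1}$ and summing over $\mathbb Z$ shows that $\sum_ne_n\tanh(rn)$ is constant on the interval. By analyticity it is constant for all $r>0$, so
$$\sum_{n\ge1}(e_n-e_{-n})(1-\tanh rn)=0.$$
As $r\to\infty$, the first non-zero term would dominate. Hence $e_n=e_{-n}$ for all $n\ge1$.

For large $n$, however,
$$\frac{e_{-n-1}}{e_{-n}}=\frac14,\qquad\frac{e_{n+1}}{e_n}=\frac{1-1/m_{n+1}}{m_n-1},\qquad m_n,m_{n+1}\in\{3,-3,8\}.$$
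Equality would require $\{2,-4,7\}$ to meet $\{8/3,16/3,7/2\}$. This contradiction shows that all parts of Theorem 1 apply.

### 2. Proof of Proposition 3

Let $H_-$ and $H_+<1$ be the extreme values of $H$ on $J$. The function (8) is Lipschitz in $r$ and $H_-$-Hölder in $\theta$. With the other random variables fixed, the outcomes at $r$ and $r+\varepsilon$ can differ only if the $u$-component $\xi_u$ lies in an interval of length $C\varepsilon^{H_-}$. Thus $\bar f\le C\varepsilon^{H_-}$.

For the lower bound, take a smooth bump $\psi\ge0$ supported in a short interval $I$ about $\theta_N(r_0)$. For large $j$, the Fourier coefficient of $\psi W_r$ at $m=b^j$ has modulus $\asymp m^{-H(r)}$, because the other frequencies contribute $O(m^{-2})$. Hence, for small $h$,
$$\int_I|W_r(\theta+h)-W_r(\theta)|\,d\theta\ge C^{-1}|e^{imh}-1|\,m^{-H(r)}-C|h|.$$
Choose $1/\varepsilon\le m<b/\varepsilon$ and average over $|h|<\varepsilon/2$. The left side is the area between the graph and its translate, and a shift in $u$ changes it by $O(\varepsilon)$. So $g_r(\varepsilon)\ge\varepsilon^{H_+}/C$ for $r$ near $r_0$. Equation (B2) gives $\bar f\ge\varepsilon^{H_+}/C$, and letting $\delta\to0$ proves the first claim.

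For the second claim we use two published results.

- For an integer $b\ge2$ and $0<H<1$, the graph of $\sum_{j\ge0}b^{-jH}\cos(b^j\theta)$ has Hausdorff dimension $2-H$ [16].
- If a Borel set in $\mathbb R^3$ has Hausdorff dimension greater than $s>2$, then in almost every direction a positive-measure set of lines meets it in dimension at least $s-2$ [17, Chaps. 8 and 10].

Removing finitely many terms and rescaling shows that the graph of $W_r$ has dimension $2-H(r)$ over every interval. In the space of displacements and rates, the undecided points form a surface whose $r$-slices are translates of these graphs. Near the base point it therefore has dimension at least $3-H_+$, by the slicing inequality [17, Chap. 7]. The members of the ensemble (9) are lines in this space. With positive probability, their undecided rates thus have dimension greater than $1-H_+-\zeta/2$.

Now fix every random variable except $\xi_u$. For a continuous function $Q(r)$, the tracking set is $\{Q>\xi_u\}$ and the undecided set is $\{Q=\xi_u\}$. An undecided rate fails to be critical only at a local maximum of $Q$, and $Q$ has only countably many local maximum values. Almost surely, then, all undecided rates are critical. Take $\delta$ so small that $H_+<H(r_0)+\zeta/2$.

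Finally, $D_zF$ is expanding near the limiting boundary, so $\partial_\nu F=I-D_zF$ is invertible there. Each of these displacements is therefore realized, analytically in $r$, by changing $\nu(s)$ near $s=(N-1)r_0$. ∎
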